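# Long-time asymptotics for the Camassa–Holm equation with vanishing or discontinuous momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the long-time behaviour of the Camassa–Holm equation when the initial momentum vanishes or jumps at finitely many points. Away from the ray $x/t=0$, the solution agrees to all orders with one whose momentum is smooth and positive, so the asymptotics of Boutet de Monvel, Kostenko, Shepelsky and Teschl persist. On that ray a new zone appears: each zero or jump carries a layer of width $1/t$ with a universal Painlevé III profile.

## 1. Introduction

We consider the Camassa–Holm (CH) equation [5]
$$u_t+2\varkappa u_x-u_{txx}+3uu_x=2u_xu_{xx}+uu_{xxx},\qquad \varkappa>0,\tag{1.1}$$
with momentum $w=u-u_{xx}+\varkappa$ and spectral problem
$$-\psi''+\tfrac14\psi=\lambda w\psi,\qquad \lambda=(k^2+\tfrac14)/\varkappa.\tag{1.2}$$

Boutet de Monvel, Kostenko, Shepelsky and Teschl [2] applied the Deift–Zhou method [11] to decaying data with positive, twice differentiable momentum. In terms of $c=x/(\varkappa t)$, they found solitons for $c>2$, modulated oscillations for $0\le c<2$ and $-\frac14<c<0$, and fast decay for $c<-\frac14$. The Painlevé II zones at $c=2$ and $c=-\frac14$ were treated in [1]. The results were extended to $u(\cdot,0)\in H^{4,2}$ in [19, 24], and asymptotic stability of solitons in $H^1$ was proved in [6]. As far as we know, all published descriptions of the dispersive part of a decaying solution require the momentum to be continuous and strictly positive.

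Global existence needs only $w\ge0$ [8]. At a zero or jump of $w$, however, the Liouville transform is singular and the reflection coefficient need not decay. This matters because one stationary point of the phase tends to infinity as $c\uparrow0$.

Our aim is to allow such zeros and jumps. We show that the four regions of [2] survive, and we compute a fifth zone at $c=0$. Its profiles solve the similarity reduction of the sinh-Gordon equation. The link between that equation and the short-wave limit of CH is known [9] (see also [3]), as is a Painlevé III reduction of the associated CH equation [13]. A Painlevé III boundary layer for the Maxwell–Bloch system was found by Li and Miller [17].

We use no parametrices. An exponential Herglotz representation, in the manner of Gesztesy and Simon [12], reduces the problem to the argument of the diagonal Green's function. We show that this argument is small on average, a quantitative analogue of the reflectionless limits of [4, 23]. We then read the time part of the Lax pair along a fluid particle as a Krein string, whose Weyl function determines the layer. Treating the time equation as a spectral problem is an old device for Goursat problems [16].

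## 2. Main result

**Initial data.** We call $w_0=w(\cdot,0)$ *admissible* if there are points $x_1<\dots<x_J$, $J\ge0$, with the following properties.

- **(H1)** Off these points, $w_0$ is positive and locally $W^{2,1}$.
- **(H2)** For small $\pm(x-x_j)>0$ we have $w_0(x)=|x-x_j|^{n_j}h_j^\pm(x)$. Here $n_j\ge0$ is real, and $h_j^\pm$ is positive and $W^{2,1}$ up to $x_j$.
- **(H3)** Outside a compact interval, $|x|^l(|w_0-\varkappa|+|w_0'|+|w_0''|)$ is integrable for every $l$.

Put $c_j^\pm=h_j^\pm(x_j)$ and $\sigma_j=n_j/(n_j+2)\in[0,1)$. Jumps correspond to $n_j=0$. Every $w_0\ge0$ with $w_0-\varkappa$ in the Schwartz class and with zeros of finite order is admissible.

**Particles.** Since $u(\cdot,0)\in H^2$, there is a unique local solution, and it continues while $u_x$ stays bounded [18]. The flow $X_t=u(X,t)$, $X(\xi,0)=\xi$, satisfies
$$w(X(\xi,t),t)\,X_\xi(\xi,t)^2=w_0(\xi).\tag{2.1}$$
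Thus $w\ge0$, which gives $|u_x|\le u+\varkappa$. As the $H^1$ norm is conserved, the solution is global and $u,u_x$ are bounded. By Gronwall's inequality, the moments of $|w-\varkappa|$ remain finite. Set
$$r=\sqrt{w/\varkappa},\qquad y(x,t)=x-\int_x^\infty(r(s,t)-1)\,ds.$$
By (2.1), $y$ is constant along particles. Let $y_j=y(x_j,0)$.

**Layer profiles.** Consider
$$(YP')'=2\varkappa\sinh P\quad(Y\neq0),\qquad P(Y)=\sigma_j\log|Y|+b_j^\pm+o(1)\quad(Y\to\pm0),\tag{2.2}$$
where
$$b_j^+=\sigma_j\log\frac\varkappa8+2\log\frac{\Gamma(\frac{1-\sigma_j}2)}{\Gamma(\frac{1+\sigma_j}2)},\qquad b_j^-=b_j^++\frac1{n_j+2}\log\frac{c_j^-}{c_j^+}.\tag{2.3}$$
With $z=\sqrt{8\varkappa|Y|}$ the equation becomes $P_{zz}+P_z/z=\pm\sinh P$ for $\pm Y>0$. Hence $e^{P/2}$ is a Painlevé III transcendent.

Throughout, $I$ is a compact subinterval of $(-\frac14,2)$, and $x_-=\max(-x,0)$. Implicit constants never depend on $x$, $t$ or $k$.

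**Theorem 2.1** (solution asymptotics). *Let $w_0$ be admissible and $\varepsilon>0$. There are solutions $u^\pm$ of (1.1), with $w^\pm>0$ and $w^\pm-\varkappa$ in the Schwartz class, such that the following hold as $t\to\infty$.*

(i) *For every $l$, uniformly in $\pm x\ge\varepsilon t$,*
$$|u-u^\pm|+|w-w^\pm|=O(t^{-l}).$$

(ii) *Uniformly for $c\in I$,*
$$u-u^+=O\big((1+x_-)/t\big).$$

*The right scattering data of $u^+$, and the left scattering data of $u^-$, are those of $u$ with the reflection coefficient multiplied by a smooth cutoff. The cutoff can be taken equal to $1$ on any prescribed bounded interval.*

The results of [1, 2] apply to $u^\pm$. By (i), they describe $u$ and $w$, with unchanged error terms, on closed subsectors avoiding $c=0$. By (ii), the formula of [2] for $u$ in the first oscillatory region holds down to $c=0$, with its error $O(t^{-\alpha})$, $\frac12<\alpha<1$.

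**Theorem 2.2** (momentum asymptotics). *Let $w_0$ be admissible. For each $j$, problem (2.2) has a unique solution $P_j$ on $\mathbb R\setminus\{0\}$, and $P_j(Y)\to0$ as $Y\to\pm\infty$. As $t\to\infty$,*
$$\log\frac{w(x,t)}\varkappa=2\sum_{j=1}^JP_j\big(t\,(y(x,t)-y_j)\big)+o(1),\tag{2.4}$$
*uniformly for $c\in I$ and $y\notin\{y_1,\dots,y_J\}$. Moreover,*
$$X_\xi(x_j,t)\sim e^{-b_j^+}\Big(\frac{c_j^+}\varkappa\Big)^{\frac1{n_j+2}}\Big(\frac{n_j+2}{2t}\Big)^{\sigma_j}.\tag{2.5}$$

Inside a layer, $t(x-X(x_j,t))\to\int_0^Ye^{-P_j}$, so its width in $x$ is also of order $1/t$. Its shape depends only on $n_j$ and $c_j^-/c_j^+$. For smooth data only the order of the zero matters.

**Corollary 2.3.** *If $w_0$ is admissible and smooth, with $w_0(x_j)=0<w_0''(x_j)$, then*
$$w_{xx}(X(x_j,t),t)\sim\frac{\varkappa^3t^2}{128}\Big(\frac{\Gamma(1/4)}{\Gamma(3/4)}\Big)^8 .$$

Indeed, by (2.1) the left side equals $w_0''(x_j)X_\xi(x_j,t)^{-4}$, and (2.5) applies with $n_j=2$.

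**Remarks.** (a) For $Y>0$, $P_j$ belongs to the McCoy–Tracy–Wu family, and $b_j^+$ agrees with their connection constant [21]. We derive this constant rather than use it.

(b) We obtain no rate in (2.4), and we do not claim that the second oscillatory formula is uniform as $c\uparrow0$. Unlike [2], we assume that all moments are finite. Point masses, zeros of infinite order and sign changes of $w_0$ are not covered.

From [2, Theorems 2.1 and 2.2] the proofs use only the bound
$$|u^\pm|+|w^\pm-\varkappa|=O(t^{-1/2})\quad\text{uniformly for }c\in I.\tag{2.6}$$
By interpolation it also holds for $u^\pm_x$.

## 3. Scattering theory and a priori estimates

We regard all quantities as functions of $(y,t)$. Put $\varphi=\log r$ and $a=X_\xi$, and let $r_0,\varphi_0$ be the initial values of $r,\varphi$. Then
$$\varphi=\varphi_0-\log a,\qquad \partial_t\log a=u_x,\qquad \partial_y(u_x)=(\varkappa+u)e^{-\varphi}-\varkappa e^{\varphi}.\tag{3.1}$$
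Let $d(y)$ be the distance from $y$ to $\{y_j\}$, and set
$$\varrho(y,\tau)=\prod_j\min(1,|y-y_j|+\tau^{-1})^{\sigma_j}.$$
We have $r_0\asymp\varrho(\cdot,\infty)$. As $y\to y_j\pm0$,
$$r_0\sim e^{\beta_j^\pm}|y-y_j|^{\sigma_j},\qquad e^{\beta_j^\pm}=(c_j^\pm/\varkappa)^{1/(n_j+2)}(1+n_j/2)^{\sigma_j}.\tag{3.2}$$
At $t=0$ and off the $y_j$, the function $f=r_0^{1/2}\psi$ solves $-f_{yy}+qf=k^2f$, where
$$q=\frac{\varkappa w_0''}{4w_0^2}-\frac{5\varkappa w_0'^2}{16w_0^3}-\frac{w_0-\varkappa}{4w_0}.$$
Since $|y-y_j|\asymp|x-x_j|^{1+n_j/2}$ near $x_j$, (H1)–(H3) give
$$|\partial_y\varphi_0|\lesssim1+d^{-1},\qquad \int_{d\ge\delta}|q|\,dy\lesssim1+\delta^{-1}.\tag{3.3}$$

**Scattering data.** For $\operatorname{Im}k\ge0$, let $\psi_\pm\sim e^{\pm ikx}$, $x\to\pm\infty$, be the Jost solutions of (1.2). As usual [7],
$$W:=\psi_+\psi_-'-\psi_-\psi_+'=-2ik/T,$$
and for real $k$,
$$T\psi_-=\overline{\psi_+}+R(k,t)\psi_+,\qquad |T|^2+|R|^2=1.\tag{3.4}$$
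The poles $i\kappa_n$ of $T$ are simple and lie in $i(0,\frac12)$, and $\operatorname{Res}_{i\kappa_n}T\psi_-=i\gamma_n(t)^2\psi_+$.

At fixed $y$, the time part of the Lax pair reads
$$\partial_t\begin{pmatrix}\Psi\\\Psi'\end{pmatrix}=\begin{pmatrix}\frac{u_x}2&-\frac1{2\lambda}\\[2pt]\frac{u+\varkappa}2-\frac1{8\lambda}&-\frac{u_x}2\end{pmatrix}\begin{pmatrix}\Psi\\\Psi'\end{pmatrix}.\tag{3.5}$$
Its compatibility with (1.2) uses only (2.1) and $X_{\xi t}=u_xX_\xi$, so it holds at our regularity. Letting $x\to\pm\infty$ shows that $\Psi_\pm=e^{\mp ikt/(2\lambda)}\psi_\pm$ solve (3.5). Hence $T$ is conserved, $R(k,t)=R(k)e^{-ikt/\lambda}$, and $\gamma_n(t)^2=\gamma_n^2e^{\kappa_nt/\lambda_n}$.

With the conserved quantity $H_{-1}=\int(r-1)\,dx$, put
$$\hat T=e^{-ikH_{-1}}T,\qquad M_+^{(b)}=e^{-iky}\partial_x^b\psi_+,\qquad M_-^{(b)}=e^{ik(y+H_{-1})}\partial_x^b\psi_-\qquad(b=0,1),$$
and write $M_\pm=M_\pm^{(0)}$. Finally, let
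$$\Theta(k)=ky-\frac{kt}{2\lambda},\qquad m_\pm=\mp\frac{\psi_\pm'}{\psi_\pm},\qquad g=\hat TM_+M_-=\frac{-2ik}{m_++m_-}.$$

**Lemma 3.1.** *For $t=0$, $\operatorname{Im}k\ge0$ and $|k|\ge1$, with $\varrho=\varrho(y,|k|)$,*
$$\varrho^{1/2}|M_\pm|+|k|^{-1}\varrho^{-1/2}|M^{(1)}_\pm|\lesssim1.\tag{3.6}$$
*The function $R(k)$ is smooth with bounded derivatives of all orders, and $|T(k)|\gtrsim|k|/(1+|k|)$ on $\mathbb R$. The number $N$ of poles is finite, and $1/\hat T$ is a finite Blaschke product times an outer function. In particular, $|\hat T|\asymp1$ for $|k|\ge1$.*

*Proof.* Measure Cauchy data by $\varrho^{1/2}|\psi|+|k|^{-1}\varrho^{-1/2}|\psi'|$. On $\{d\ge1/|k|\}$ this is equivalent to $|f|+|f_y/k|$, and the integral of $|q/k|$ there is bounded by (3.3). Volterra iteration then gives (3.6) on the two tails. It also bounds the transfer matrices within this set by $Ce^{|\operatorname{Im}k||\Delta y|}$.

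The zone $|y-y_j|\le1/|k|$ has $x$-length comparable to $\delta=|k|^{\sigma_j-1}$. On it the norm is a multiple of $|\psi|+\delta|\psi'|$, up to constants, and $\delta\int(\frac14+|\lambda|w_0)\,dx\lesssim1$. By Gronwall's inequality the transfer matrix across the zone is bounded. This proves (3.6), and with it $|1/\hat T|\lesssim1$ for $|k|\ge1$.

Fix $[\xi_-,\xi_+]$ containing the $x_j$ in its interior. By (H3), the normalized Jost data at $\xi_\pm$ are smooth in real $k$, with bounded derivatives for $|k|\ge1$. The transfer matrix between $\xi_-$ and $\xi_+$ is entire. In the above norm it is bounded for $|\operatorname{Im}k|\le1$, $|\operatorname{Re}k|\ge\frac12$, so Cauchy's estimates bound its derivatives. Thus $1/T$, $R/T$ and $R$ have bounded derivatives for real $|k|\ge1$.

At the origin $W$ is smooth, and $|W|\ge2|k|$ on $\mathbb R$. So $W$ vanishes there at most to first order. This gives the smoothness of $R$, the lower bound for $T$, and $N<\infty$.

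It remains to exclude a factor $e^{ibk}$, $b>0$, in $1/\hat T$. For $k=i\tau$ and $\tau\to\infty$, the function $m_+$ is positive, and $m_+/\tau\to r_0$ off the $x_j$ by rescaling and Lemma A.1(a). Fatou's lemma gives
$$\psi_+(\xi_-)/\psi_+(\xi_+)\ge\exp\big(\tau(y(\xi_+)-y(\xi_-))-o(\tau)\big).$$
Since $W\ge\psi_+(\xi_-)\psi_-'(\xi_-)$, we get $1/\hat T(i\tau)\ge e^{-o(\tau)}$. Hence $b=0$. ∎

As $\lambda\to\infty$, the propagator of (3.5) is bounded and its upper right entry is $O(1/\lambda)$. For fixed $t$ and $y\notin\{y_j\}$ we therefore have
$$M_\pm^{(b)}=O\big((1+|k|)^b\big),\qquad \operatorname{Im}k\ge0.\tag{3.7}$$
The uniform estimates below are proved for such $y$ and extend to the $y_j$ by continuity.

**Lemma 3.2.** *There are $\theta\in(0,1)$ and $K_0\ge2$, independent of $(y,t)$, with the following properties.*

(a) *Let $\eta=\arg g$ on $\mathbb R$. Then $|\eta|\le\pi/2$, and $|\eta(s)|\le\theta\pi/2$ for $|s|\ge1$. For $|k|\ge1$,*
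$$\log g(k)=\frac2\pi\int_0^\infty\Big(\frac s{s^2-k^2}-\frac s{s^2+\frac14}\Big)\eta(s)\,ds+\Xi(k),\tag{3.8}$$
*where $\Xi$ is real on both axes, $|\Xi|\lesssim1$ and $|\Xi'|\lesssim|k|^{-3}$.*

(b) *We have $|M_\pm|^2\lesssim|g|$ for $|k|\ge1$, and $|g|\lesssim\operatorname{Re}g$ for $|k|\ge K_0$. Also $|x-y|\lesssim1$.*

(c) *For $K\ge1$ and $p_K(k)=kK^2(k+iK)^{-3}$, the Hardy space norms satisfy*
$$\|p_KM_+\|_2^2\lesssim K\,g(iK),\qquad\|p_KM_+^{(1)}\|_2^2\lesssim K^3/g(iK).$$

*Proof.* (a) By (3.4), $g=|\psi_+|^2(1+R(k,t)\psi_+/\overline{\psi_+})$ on $\mathbb R$. So $|\eta|\le\arcsin|R|$, and $\sup_{|s|\ge1}|R(s)|<1$ by Lemma 3.1.

The Green's function $G=1/(m_++m_-)$ is Herglotz in $\lambda$, is positive below the spectrum, and equals $1$ at $\lambda=0$. Hence
$$\log G=\frac1\pi\int_0^\infty\Big(\frac1{s-\lambda}-\frac1s\Big)\arg G(s+i0)\,ds.$$
Subtracting the same formula for $1/(-2ik)$ gives (3.8). The term $\Xi$ comes from the fixed interval between the lowest eigenvalue and $1/(4\varkappa)$, and this gives its stated properties.

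(b) The imaginary part of the integral in (3.8) is the Poisson integral of $\eta$. So $|\arg g|$ stays below a constant less than $\pi/2$ for $|k|\ge K_0$.

On $\mathbb R$, (3.4) gives
$$|T|^2(|\psi_+|^2+|\psi_-|^2)=2\operatorname{Re}g,\qquad |T|^2(|\psi_+'|^2+|\psi_-'|^2)=2\operatorname{Re}g_1,\tag{3.9}$$
where $g_1=T\psi_+'\psi_-'$.

The exponential of the integral in (3.8) has bounded argument, so it is outer. The factor $e^\Xi$ is rational. By interlacing, it has at most $N$ zeros in $\mathbb C_+$, all on the imaginary axis below the highest pole of $T$. Let $B$ be their Blaschke product.

By (3.7), $BM_\pm^2/g$ is in the Smirnov class. By (3.9), its boundary modulus is at most $2|T|^{-2}$. It is therefore dominated by a fixed outer function, which is bounded for $|k|\ge1$ and at $k=i/2$. At these points $|B|\gtrsim1$, so $|M_\pm|^2\lesssim|g|$ there. At $k=i/2$ we have $g=1$, $M_+^2=e^{y-x}$ and $M_-^2=e^{x-y-H_{-1}}$. This bounds $x-y$.

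(c) Let $G_1=m_+m_-G$. Then $-G_1$ is Herglotz, $G_1>0$ for $\lambda\le0$, and $G_1\le1/(4G)$ there. For $k>0$ we have $\operatorname{Im}G=\operatorname{Re}g/(2k)$ and $-\operatorname{Im}G_1=\operatorname{Re}g_1/(2k)$. Evaluating the Herglotz representations at $k=iK$ gives
$$\int_0^\infty\frac{\operatorname{Re}g\,dk}{k^2+K^2}\lesssim\frac{g(iK)}K,\qquad\int_0^\infty\frac{\operatorname{Re}g_1\,dk}{(k^2+1)(k^2+K^2)}\lesssim\frac1{Kg(iK)}.$$
Now use (3.7), (3.9) and $|p_K/T|^2\lesssim(1+k^2)K^4(k^2+K^2)^{-3}$. ∎

## 4. Dispersion of high frequencies

The following estimate is the main step. It holds uniformly on the whole line.

**Proposition 4.1.** *Let $2K_0\le K\le t$. Let $b$ be supported in $[K,4K]$, with $|b|+K|b'|\le1$. Then, uniformly in $y$,*
$$\Big|\int b\,\eta\,dk\Big|\lesssim K\,(K/t)^{1/12}.$$

*Proof.* Put $Z=t/K$, which we may assume large, and set
$$h=KZ^{-2/3},\qquad D=Z^{5/6}/K.$$
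For $k_*\in[K,4K]$ let $z=k_*+ih$ and $y_*=\Theta'(k_*)$. Thus $y_*$ is the point from which a wave packet of frequency $k_*$ reaches $y$ at time $t$. Since $\Theta''\asymp-t/K^3$, we have $d(y_*)\ge2D$ except for a set of $k_*$ of measure $O(KZ^{-1/6})$. Fix a non-exceptional $k_*$, and let
$$\Omega=\{|k-k_*|<K/2,\ \operatorname{Im}k>0\}.$$

*Step 1: splitting at $y_*$.* At $t=0$ put $f_\pm=e^{\pm iky}r_0^{1/2}M_\pm$. Define $A_\pm(k)$ and $B_\pm(k)$ by
$$(f_\pm,\partial_yf_\pm)(y_*)=e^{\pm iky_*}\big[A_\pm\,(1,\pm ik)+B_\pm\,(1,\mp ik)\big].$$
These functions are analytic and bounded on $\Omega$ by (3.6), and the Wronskian gives
$$\hat T(A_+A_--B_+B_-)=1.\tag{4.1}$$
Integrate the identity $\partial_y[e^{iky}(ikf_+-\partial_yf_+)]=-e^{iky}qf_+$ over $[y_*,y_*+D]$, and its mirror image over $[y_*-D,y_*]$. This yields
$$|B_\pm(z)|\lesssim e^{-2hD}+K^{-1}\int_{y_*-D}^{y_*+D}|q|.\tag{4.2}$$

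Consider the joint solutions of (1.2) and (3.5) whose Liouville Cauchy data at $(y_*,0)$ are $(1,\pm ik)$. Let $e_\pm$ be their values at $(y,t)$. For real $k$ we have $e_-=\overline{e_+}$. With $\vartheta=\Theta-ky_*$, linearity gives
$$e^{\pm i\vartheta}M_\pm=A_\pm e_\pm+B_\pm e_\mp,$$
where $M_\pm$ is now evaluated at $(y,t)$. Solve for $e_\pm$ using (4.1). On the real diameter of $\Omega$ we obtain
$$\hat TA_-M_+-e^{-2i\vartheta}\hat TB_+M_-=\overline{\hat TA_+M_--e^{2i\vartheta}\hat TB_-M_+}.\tag{4.3}$$

*Step 2: averaging.* Let $\nu$ be harmonic measure for $\Omega$ at $z$. By Lemma 3.2(b),
$$\int|M_\pm|^2d\nu\lesssim\int\operatorname{Re}g\,d\nu\le|g(z)|.$$
The circular part of $\partial\Omega$ has measure $O(Z^{-2/3})$. On the diameter, $\nu$ is dominated by the Poisson kernel. Since $\vartheta'(k_*)=0$, the integral over the diameter satisfies
$$\int|e^{2i\vartheta}-e^{2i\vartheta(k_*)}|^2d\nu\lesssim\int\min\Big(1,\frac{Z^2s^4}{K^4}\Big)\frac{h\,ds}{s^2}\lesssim Z^{-1/6}.$$
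Integrate (4.3) against $\nu$, replace $\vartheta$ by $\vartheta(k_*)$, and add the circular part. By Cauchy–Schwarz and the mean value property, the numbers $Q_\pm=(\hat TA_\mp M_\pm)(z)$ satisfy
$$|Q_+-\overline{Q_-}|\lesssim\epsilon\,|g(z)|^{1/2},\qquad\epsilon=Z^{-1/12}+|B_+(z)|+|B_-(z)|.$$
We also have $|Q_\pm|\lesssim|g(z)|^{1/2}$, and $Q_+Q_-=(1+\hat TB_+B_-)g$ at $z$ by (4.1). Hence $|\operatorname{Im}g(z)|\lesssim\epsilon|g(z)|$. As $\operatorname{Re}g(z)>0$, it follows that $|\arg g(z)|\lesssim\epsilon$.

*Step 3: integration in $k_*$.* We have $hD=Z^{1/6}$. By Fubini and (3.3), the integral of the last term of (4.2) over non-exceptional $k_*$ is at most a constant times
$$K^{-1}\,(DK^3/t)\,(1+1/D)\lesssim KZ^{-1/6}.$$
Therefore
$$\int_K^{4K}|\arg g(k_*+ih)|\,dk_*\lesssim KZ^{-1/12}.$$
By (3.8), $\arg g(\cdot+ih)$ is the Poisson integral of $\eta$ at height $h$, up to $O(h/K^3)$. The Poisson integral of $b$ differs from $b$ by $O(h\log(K/h))$ in $L^1$. The claim follows. ∎

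**Corollary 4.2.** *For $1\le\tau_0\le\tau\le t$,*
$$|\log g(i\tau)-\log g(i\tau_0)|\lesssim\tau_0^{-2}+(\tau/t)^{1/12}.\tag{4.4}$$
*For all $\tau\ge1$ and $t\ge0$,*
$$|\log g(i\tau)|\le C+\theta\log\Big(1+\frac\tau{1+t}\Big).\tag{4.5}$$

*Proof.* By (3.8), the difference in (4.4) equals $-\frac2\pi\int_0^\infty\mathcal K\eta\,ds+O(\tau_0^{-2})$, where
$$\mathcal K(s)=\frac s{s^2+\tau_0^2}-\frac s{s^2+\tau^2}.$$
Bounded $s$ contribute $O(\tau_0^{-2})$. Since $|\mathcal K|+s|\mathcal K'|\lesssim s^{-1}\min(1,\tau^2/s^2)$, a smooth dyadic piece at scale $K$ contributes at most
$$C\min(1,\tau^2/K^2)\min(1,K/t)^{1/12}.$$
Summing over $K$ gives (4.4).

Next, $g(i)\asymp1$ by (3.8), so (4.5) holds for $\tau\le1+t$. For larger $\tau$ take $\tau_0=1+t$. Then use $|\eta(s)|\le\theta\pi/2$ for $s\ge1$, together with $\int_0^\infty\mathcal K\,ds=\log(\tau/\tau_0)$. ∎

**Lemma 4.3.** *For $\tau\ge1$, at fixed $y$,*
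$$\Big|\partial_t\log\frac{g(i\tau)}a\Big|\lesssim\frac1{\tau\,g(i\tau)}.\tag{4.6}$$
*Moreover,*
$$a(y,t)\asymp\varrho(y,1+t).\tag{4.7}$$

*Proof.* Write $\lambda=-\mu$, so that $\varkappa\mu=\tau^2-\frac14$. By (3.5) and $g=T\Psi_+\Psi_-$, the derivative in (4.6) equals $(m_--m_+)/(2\mu)$. Both $m_\pm$ are positive and their sum is $2\tau/g$. This proves (4.6).

Take $\tau=1+t$ and integrate (4.6) over $[0,t]$. By (4.5) and $\theta<1$, the integral is bounded and $g(i\tau;y,t)\asymp1$. Thus $a(y,t)\asymp1/g(i\tau;y,0)$.

At time zero, (3.6) gives $g\lesssim1/\varrho$. Conversely, the Wronskian relation, (3.6) and Lemma 3.2(b) give
$$\tau\lesssim\tau\varrho^{1/2}(|M_+|+|M_-|)\lesssim\tau(\varrho g)^{1/2}.$$
So $g(i\tau;y,0)\asymp1/\varrho(y,\tau)$, and (4.7) follows. ∎

In particular, $w$ is bounded uniformly in time. On $\{d\ge1\}$ we have $\varphi=O(1)$, and then $\partial_y\varphi=O(1+t)$ by (3.1). This section applies equally to negative times, with $t$ replaced by $|t|$.

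## 5. Comparison with regular solutions

Choose an even $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $[-K_\varepsilon,K_\varepsilon]$, where $K_\varepsilon\ge8$ is large. Put $\tilde R=\chi R$.

Then $\tilde R\in C_c^\infty$, $\tilde R(-k)=\overline{\tilde R(k)}$, and $|\tilde R(k)|<1$ for $k\ne0$. By Lemma 3.1 and (3.4), either $|\tilde R(0)|<1$, or $\tilde R(0)=-1$ and $1-|\tilde R|^2$ has a double zero at $0$. Under these conditions $\{\tilde R,\kappa_n,\gamma_n\}$ are the right scattering data of a Schwartz potential $\tilde q$ [10, 20].

Let $\tilde f_\pm$ be its Jost solutions and $T_{\tilde q}$ its transmission coefficient, all evaluated at $k=i/2$. Since all $\kappa_n<\frac12$, the formulas
$$\tilde r=T_{\tilde q}\tilde f_+\tilde f_-,\qquad e^{x}=T_{\tilde q}\tilde f_-/\tilde f_+$$
invert the Liouville transform (cf. [7]). They define a positive momentum $\varkappa\tilde r^2$ that differs from $\varkappa$ by a Schwartz function. Let $u^+=\tilde u$ be the corresponding solution of (1.1). Sections 3 and 4 apply to it with $J=0$.

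We shall need a non-stationary phase estimate, proved by the $\bar\partial$ device of [22].

**Lemma 5.1.** *Let $F$ belong to the Hardy space $H^1(\mathbb C_+)$. Let $b$ be supported in $K\le|k|\le4K$, $K\ge2$, with derivatives bounded independently of $K$. Suppose that $\operatorname{Im}2\Theta\ge\Lambda\operatorname{Im}k$, with $\Lambda>0$, whenever $K\le|\operatorname{Re}k|\le4K$ and $0\le\operatorname{Im}k\le1$. Then for every $l$,*
$$\Big|\int b\,e^{2i\Theta}F\,dk\Big|\lesssim\Lambda^{-l}\|F\|_1.$$

*Proof.* Extend $b$ to $k+is$ by its Taylor polynomial of degree $l$, multiplied by a cutoff in $s<1$. The $\bar\partial$-derivative of the extension is $O(s^l)$. By Stokes' theorem, the integral is at most $C\|F\|_1\int_0^1s^le^{-\Lambda s}ds$. ∎

*Proof of Theorem 2.1.* We compare the two solutions at points $x$ and $\tilde x$ having the same value of $y$. Put $\Delta=x-\tilde x$, which is bounded by Lemma 3.2(b).

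*Step 1: a Cauchy representation.* For $i,j\in\{0,1\}$ set
$$D^{ij}=\frac{\hat TM_-^{(i)}\tilde M_+^{(j)}-M_+^{(i)}\,\hat{\tilde T}\tilde M_-^{(j)}}{2\mathrm ik},$$
where $\mathrm i$ is the imaginary unit. Let $V$ be the matrix whose columns are the Cauchy data of $T\psi_-$ and $\psi_+$. Then
$$E:=V\tilde V^{-1}=\begin{pmatrix}D^{01}&-D^{00}\\D^{11}&-D^{10}\end{pmatrix}.$$
The poles cancel because the norming constants agree. For $k>0$, (3.4) gives
$$\operatorname{Im}D^{ij}=-\frac1{2k}\operatorname{Re}\big[(R-\tilde R)(k)\,e^{2\mathrm i\Theta}M_+^{(i)}\tilde M_+^{(j)}\big].$$
This vanishes near $k=0$. So the possible $O(1/k)$ singularity at $\lambda=1/(4\varkappa)$ is isolated in $\lambda$, and hence removable.

By (3.7), $D^{ij}=O(|k|^{i+j-1})$ at infinity. Writing a dot for $\partial_\lambda$, Cauchy's formula gives
$$D^{00}\big|_{\lambda=0}=-\frac1{2\pi}\int_{\mathbb R}\frac{(R-\tilde R)e^{2\mathrm i\Theta}M_+\tilde M_+}{k^2+\frac14}\,dk,$$
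$$\dot D^{ij}\big|_{\lambda=0}=-\frac\varkappa{2\pi}\int_{\mathbb R}\frac{(R-\tilde R)e^{2\mathrm i\Theta}M_+^{(i)}\tilde M_+^{(j)}}{(k^2+\frac14)^2}\,dk.$$

*Step 2: recovering $u$.* At $\lambda=0$ we have $T=1$ and $\psi_\pm=e^{\mp x/2}$. Therefore
$$D^{00}=-2\sinh(\Delta/2).\tag{5.1}$$
The Riccati equation gives $m_\pm=\frac12-\lambda(\varkappa+u\pm u_x)+O(\lambda^2)$. The matrix $E$ maps $(1,\mp\tilde m_\pm)^T$ to a multiple of $(1,\mp m_\pm)^T$. Differentiate this relation at $\lambda=0$ and average over the two signs:
$$\varkappa+u=(\varkappa+\tilde u)\cosh\Delta+\tilde u_x\sinh\Delta+\big(\dot D^{11}+\tfrac14\dot D^{00}\big)\sinh\tfrac\Delta2+\tfrac12\big(\dot D^{01}+\dot D^{10}\big)\cosh\tfrac\Delta2.\tag{5.2}$$

*Step 3: estimates.* Split the integrals smoothly into dyadic pieces, and take $F=p_K^2M_+^{(i)}\tilde M_+^{(j)}$. Enlarging $\theta<1$ if necessary, Lemma 3.2(c) and (4.5) give
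$$\|F\|_1\lesssim K^{1+i+j}(1+K/t)^\theta.$$
The piece at scale $K$ is thus at most a constant times
$$K^{-1}(1+K/t)^\theta\ \text{ for }D^{00},\qquad K^{i+j-3}(1+K/t)^\theta\ \text{ for }\dot D^{ij}.\tag{5.3}$$
These bounds are summable. Lemma 5.1 improves them by a factor $\Lambda^{-l}$ whenever it applies; here we use that $R$ has bounded derivatives. For $|k|\ge2$,
$$\operatorname{Im}2\Theta=\Big(2y+\varkappa t\,\frac{|k|^2-\frac14}{|k^2+\frac14|^2}\Big)\operatorname{Im}k,\tag{5.4}$$
and the fraction lies between $\frac12|k|^{-2}$ and $2|k|^{-2}$.

(i) For $y\ge\varepsilon t/2$ we may take $\Lambda=\varepsilon t$ in every piece. By (5.1) and (5.2), both $\Delta$ and $u(x)-\tilde u(\tilde x)$ are $O(t^{-l})$ for every $l$. Moreover, $\partial_y\Delta=e^{-\varphi}-e^{-\tilde\varphi}$, and $\partial_y^2\Delta=O(t)$ by Section 4. Interpolation gives $w(x)-\tilde w(\tilde x)=O(t^{-l})$ for every $l$. Since $\tilde u_x=O(1)$ and $\tilde w_x=O(t)$, we may replace $\tilde x$ by $x$.

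For $u^-$, apply the same argument to the solution $u(-x,-t)$ at negative times. The second term in (5.4) changes sign, but it is at most half the first once $K_\varepsilon$ is large enough.

(ii) Put $K_1=(t/(1+y_-))^{1/2}$, so that $1\lesssim K_1\le t^{1/2}$. For $K\le\delta K_1$, with $\delta$ small and fixed, (5.4) allows $\Lambda\gtrsim t/K^2\ge(K_1/K)^2$. For larger $K$ we use (5.3) as it stands. Summing,
$$\Delta=O(K_1^{-1}),\qquad\dot D^{ij}=O(K_1^{i+j-3}).$$
By (2.6), $\tilde u_x=O(t^{-1/2})=O(K_1^{-1})$ between $x$ and $\tilde x$. Hence (5.2) gives $u(x)-\tilde u(x)=O(K_1^{-2})$. As $|x-y|\lesssim1$, this is the claim. ∎

## 6. Reduction to a string in the time direction

Suppose $t\to\infty$ and $y/t\to0$. By Theorem 2.1(ii) and (2.6), $u(x+\cdot,t)\to0$ locally uniformly. Since $w$ is bounded, $w(x+\cdot,t)\to\varkappa$ weakly in $L^1$ on compact intervals. Lemma A.1(a) then gives $m_\pm(i\tau_0)\to\tau_0$. Thus
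$$u(y,t)\to0,\qquad g(i\tau_0;y,t)\to1\quad\text{for each fixed }\tau_0\ge1.\tag{6.1}$$

Write $Q_\gamma=\Gamma(\frac{1+\gamma}2)/\Gamma(\frac{1-\gamma}2)$.

**Proposition 6.1.** *Let $L_n\to\infty$ and $y^n/L_n\to0$. Assume one of the following.*

(A) *$y^n=y_j$ for all $n$. In this case put $\gamma=\sigma_j$ and $\rho_n=e^{\beta_j^+}L_n^{-\sigma_j}$.*

(B) *$L_nd(y^n)\to\infty$. In this case put $\gamma=0$ and $\rho_n=r_0(y^n)$.*

*Then, locally uniformly in $s>0$,*
$$\alpha_n(s):=a(y^n,L_ns)/\rho_n\longrightarrow Q_\gamma^2\,(8/\varkappa)^\gamma s^{-\gamma}.$$

*Proof. Compactness.* Let $\sigma=\max_j\sigma_j$, with $\sigma=0$ if $J=0$. In both cases $\rho_n\asymp\varrho(y^n,L_n)$. So (4.7) gives
$$(1+s)^{-\sigma}\lesssim\alpha_n(s)\lesssim1+s^{-\sigma}.\tag{6.2}$$
Let $s,s'$ range over a compact subset of $(0,\infty)$, and let $\Lambda$ be large. Apply (4.4) and (6.1), letting first $n\to\infty$ and then $\tau_0\to\infty$. This gives
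$$|\log g(iL_n/\Lambda;y^n,L_ns)|\le C\Lambda^{-1/12}+o(1).$$
Now (4.6) with $\tau=L_n/\Lambda$ yields
$$|\log\alpha_n(s)-\log\alpha_n(s')|\lesssim\Lambda^{-1/12}+\Lambda|s-s'|+o(1).$$
So every subsequence has a further subsequence converging locally uniformly to a continuous $\alpha>0$. By (6.2), $\alpha_n^{\pm1}\to\alpha^{\pm1}$ in $L^1_{\rm loc}[0,\infty)$, and $\int_0^\infty ds/\alpha=\infty$.

To identify $\alpha$, fix $\zeta>0$ and put $k=i\tau$, $\tau=\zeta L_n$, $\lambda=-\mu$. We compute the limit of
$$\mathfrak m_n=\frac{m_+(i\tau;y^n,0)}{\tau\rho_n}$$
in two ways, using the notation of Lemma A.1.

*The space direction.* At $t=0$ use the variable $Y=L_n(y-y^n)$. The pair $(\psi_+,-\psi_+'/(\tau\rho_n))$ is a positive solution of (A.1) with
$$p_1=\zeta\,\frac{\rho_n}{r_0},\qquad p_2=\zeta\Big(1-\frac1{4\tau^2}\Big)\frac{r_0}{\rho_n}+\frac1{4\zeta L_n^2\rho_n^2}\,\frac{\rho_n}{r_0}.$$
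By (3.2) in case (A), and by (3.3) in case (B), we have $(r_0/\rho_n)^{\pm1}\to Y^{\pm\gamma}$ in $L^1_{\rm loc}[0,\infty)$. Also $L_n\rho_n\to\infty$. Lemma A.1(a),(b) gives
$$\mathfrak m_n\to Q_\gamma(2/\zeta)^\gamma.$$

*The time direction.* At $y=y^n$ use the variable $s=t/L_n$. By (3.5), the pair
$$\big(a^{-1/2}\Psi_+,\ -a^{1/2}\Psi_+'/(\tau\rho_n)\big)$$
solves (A.1) with
$$p_1=\frac{\omega_n}{\alpha_n},\qquad p_2=\omega_n\alpha_n\Big(1+\frac{\mu u}{\tau^2}\Big),\qquad\omega_n=\frac{L_n\tau}{2\mu}\to\omega:=\frac\varkappa{2\zeta}.$$
This pair is positive for all $s$. Indeed, $w\ge0$ and $\lambda<0$, so $\psi_+$ is positive and decreasing in $x$ at every time. By (6.1), $u\to0$ boundedly for each $s>0$. Hence
$$\mathfrak m_n\to\mathfrak m(\omega/\alpha,\omega\alpha).$$

Comparing the two limits,
$$\mathfrak m(\omega/\alpha,\omega\alpha)=Q_\gamma(4\omega/\varkappa)^\gamma\qquad\text{for all }\omega>0.$$
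By Lemma A.1(b), the function $As^{-\gamma}$ in place of $\alpha$ gives $AQ_\gamma^{-1}(\omega/2)^\gamma$. The two expressions agree when $A=Q_\gamma^2(8/\varkappa)^\gamma$. Lemma A.1(c) now identifies $\alpha$. ∎

*Proof of Theorem 2.2.* Since $Q_{\sigma_j}^2(8/\varkappa)^{\sigma_j}=e^{-b_j^+}$, case (A) with $s=1$ is (2.5). Case (B) with $s=1$ says that
$$\varphi(y,t)\to0\quad\text{if }t\to\infty,\quad y/t\to0,\quad t\,d(y)\to\infty.\tag{6.3}$$

*Inside a layer.* Fix $j$ and $Y_0$, and put $y=y_j+Y/L$ and $t=Ls$, where $|Y|\le Y_0$ and $0\le s\le1$. Write $\varphi=\ell_L+v_L$, with
$$\ell_L=\varphi_0(y)-\log a(y_j,t),\qquad v_L=\log a(y_j,t)-\log a(y,t).$$
Let $\ell(Y)=\sigma_j\log|Y|+b_j^\pm$ for $\pm Y>0$, and note that $b_j^--b_j^+=\beta_j^--\beta_j^+$. By (3.2), (6.2) and Proposition 6.1,
$$e^{\pm\ell_L(Y,s)}\to e^{\pm\ell(Ys)}\quad\text{in }L^1\text{ of the rectangle},$$
and $\ell_L(Y,1)-\ell(Y)\to0$ uniformly. By (4.7), $v_L$ is bounded uniformly in $L$. By (3.1),
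$$v_L(Y,s)=\int_0^s\!\!\int_0^Y\big[\varkappa e^{\ell_L+v_L}-(\varkappa+u)e^{-\ell_L-v_L}\big]\,dY'\,ds'.$$
So the $v_L$ are equicontinuous as $L\to\infty$. By (6.1), every limit point solves
$$v(Y,s)=2\varkappa\int_0^s\!\!\int_0^Y\sinh\big(\ell(Y's')+v(Y',s')\big)\,dY'\,ds'.\tag{6.4}$$
As $\sigma_j<1$, the functions $e^{\pm\ell(Ys)}$ are integrable. Gronwall's inequality shows that (6.4) has at most one bounded solution. Hence $v_L\to v$ uniformly, and $v$ is defined for all $Y$, because $Y_0$ is arbitrary.

Equation (6.4) is invariant under $(Y,s)\mapsto(Y/s_0,s_0s)$. Uniqueness therefore forces $v(Y,s)=v(Ys,1)$. For $P_j=\ell+v(\cdot,1)$, equation (6.4) becomes
$$P_j(Y)=\ell(Y)+2\varkappa\int_0^Y\frac{dY'}{Y'}\int_0^{Y'}\sinh P_j(Y'')\,dY''.$$
This Volterra equation is equivalent to (2.2), and its solution with $P_j-\ell$ locally bounded is unique. Taking $s=1$, we have proved that
$$\varphi(y_j+Y/t,t)-P_j(Y)\to0\quad\text{uniformly for }0<|Y|\le Y_0.\tag{6.5}$$

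*Decay of the profiles.* Let $|Y_n|\to\infty$. Choose $t_n$ so large that $Y_n/t_n\to0$ and that the difference in (6.5) at $(Y_n,t_n)$ tends to zero. Then (6.3) gives $P_j(Y_n)\to0$.

*Uniformity.* It suffices to prove (2.4) along sequences with $t\to\infty$ and $c$ convergent. If the limit of $c$ is nonzero, both sides tend to zero, by Theorem 2.1(i), (2.6) and the decay of the $P_j$. If the limit is zero, pass to a subsequence on which either $t\,d(y)\to\infty$, or $t(y-y_j)$ is bounded for one $j$. Apply (6.3) in the first case and (6.5) in the second. All remaining terms of the sum tend to zero. ∎

## Appendix A. Some results for strings

For positive $p_1,p_2\in L^1_{\rm loc}[0,\infty)$ with $\int_0^\infty p_1=\infty$, consider
$$F_1'=-p_1F_2,\qquad F_2'=-p_2F_1.\tag{A.1}$$
The following facts are classical [14, 15].

**Lemma A.1.** (a) *Up to a factor, (A.1) has exactly one nontrivial nonnegative solution. Put $\mathfrak m(p_1,p_2)=F_2(0)/F_1(0)$. Suppose that positive solutions $F^n$ are given for coefficients converging to $p_1,p_2$ weakly in $L^1$ on compact intervals. Then $F_2^n(0)/F_1^n(0)\to\mathfrak m(p_1,p_2)$.*

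(b) *For $|\gamma|<1$ and $A,\omega>0$,*
$$\mathfrak m\big(\omega A^{-1}s^{-\gamma},\ \omega As^\gamma\big)=A\,Q_\gamma\,(2/\omega)^\gamma.$$

(c) *The function $\omega\mapsto\mathfrak m(\omega/\alpha,\omega\alpha)$, $\omega>0$, determines $\alpha$ almost everywhere.*

*Proof.* (a) The solution equal to $(1,1)$ at $s=n$ is positive on $[0,n]$. Normalizing at $0$ and passing to a limit gives existence. A nonnegative solution is decreasing, and $F_2\to0$ because $\int p_1=\infty$. So the Wronskian of two such solutions vanishes, which gives uniqueness. For the last claim, normalize by $F_1^n(0)+F_2^n(0)=1$. Weak convergence in $L^1$ makes the $F^n$ equicontinuous, and every limit point is a nonnegative solution.

(b) With $\nu=(1-\gamma)/2$, the solution is $(s^\nu K_\nu(\omega s),\ As^{1-\nu}K_{1-\nu}(\omega s))$, where $K_\nu$ is the modified Bessel function. Use $s^\nu K_\nu(\omega s)\to\frac12\Gamma(\nu)(2/\omega)^\nu$ as $s\to0$.

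(c) Put $dS=ds/\alpha$ and $dM=\alpha\,ds$. Then (A.1) is the string equation $d(dF_1/dS)=\omega^2F_1\,dM$, whose Weyl function is $1/(\omega\mathfrak m)$. Krein's uniqueness theorem states that the Weyl function determines the mass function $M(S)$ [14]. Finally, $\alpha^2=dM/dS$ and $ds=\alpha\,dS$. ∎

## References

1. A. Boutet de Monvel, A. Its, D. Shepelsky, *Painlevé-type asymptotics for the Camassa–Holm equation*, SIAM J. Math. Anal. 42 (2010).
2. A. Boutet de Monvel, A. Kostenko, D. Shepelsky, G. Teschl, *Long-time asymptotics for the Camassa–Holm equation*, SIAM J. Math. Anal. 41 (2009), 1559–1588.
3. A. Boutet de Monvel, D. Shepelsky, L. Zielinski, *The short-wave model for the Camassa–Holm equation: a Riemann–Hilbert approach*, Inverse Problems 27 (2011).
4. S. Breimesser, D. Pearson, *Asymptotic value distribution for solutions of the Schrödinger equation*, Math. Phys. Anal. Geom. 3 (2000).
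5. R. Camassa, D. Holm, *An integrable shallow water equation with peaked solitons*, Phys. Rev. Lett. 71 (1993).
6. R. M. Chen, Y. Lan, Y. Liu, Z. Wang, *Asymptotic stability of smooth solitons and multi-solitons for the Camassa–Holm equation*, arXiv:2601.17793.
7. A. Constantin, *On the scattering problem for the Camassa–Holm equation*, Proc. R. Soc. Lond. A 457 (2001).
8. A. Constantin, J. Escher, *Global existence and blow-up for a shallow water equation*, Ann. Scuola Norm. Sup. Pisa 26 (1998).
9. H.-H. Dai, M. Pavlov, *Transformations for the Camassa–Holm equation, its high-frequency limit and the sinh-Gordon equation*, J. Phys. Soc. Japan 67 (1998).
10. P. Deift, E. Trubowitz, *Inverse scattering on the line*, Comm. Pure Appl. Math. 32 (1979).
11. P. Deift, X. Zhou, *A steepest descent method for oscillatory Riemann–Hilbert problems*, Ann. of Math. 137 (1993).
12. F. Gesztesy, B. Simon, *The xi function*, Acta Math. 176 (1996).
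13. A. Hone, *Exact solutions of the associated Camassa–Holm equation*, arXiv:solv-int/9901009.
14. I. Kac, M. Krein, *On the spectral functions of the string*, Amer. Math. Soc. Transl. (2) 103 (1974).
15. Y. Kasahara, *Spectral theory of generalized second order differential operators and its applications to Markov processes*, Japan. J. Math. 1 (1975).
16. D. Kaup, A. Newell, *The Goursat and Cauchy problems for the sine-Gordon equation*, SIAM J. Appl. Math. 34 (1978).
17. S. Li, P. Miller, *On the Maxwell–Bloch system in the sharp-line limit without solitons*, arXiv:2105.13293.
18. Y. Li, P. Olver, *Well-posedness and blow-up solutions for an integrable nonlinearly dispersive model wave equation*, J. Differential Equations 162 (2000).
19. Z.-Q. Li, S.-F. Tian, J.-J. Yang, *On the long-time asymptotic behavior of the Camassa–Holm equation in space-time solitonic regions*, arXiv:2208.07015.
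20. V. Marchenko, *Sturm–Liouville Operators and Applications*, Birkhäuser, 1986.
21. B. McCoy, C. Tracy, T. T. Wu, *Painlevé functions of the third kind*, J. Math. Phys. 18 (1977).
22. K. McLaughlin, P. Miller, *The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights*, Int. Math. Res. Pap. (2006).
23. C. Remling, *The absolutely continuous spectrum of Jacobi matrices*, Ann. of Math. 174 (2011).
24. K. Xu, Y. Yang, E. Fan, *The Cauchy problem of the Camassa–Holm equation in a weighted Sobolev space: long-time and Painlevé asymptotics*, arXiv:2208.08030.
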